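\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\Tr}{\mathop{\rm Tr}\nolimits}
\newcommand{\la}{\langle\!\langle}
\newcommand{\ra}{\rangle\!\rangle}
\newcommand{\hA}{\hat A}
\newcommand{\cR}{{\cal R}}
\newcommand{\cC}{{\cal C}}
\newcommand{\cF}{{\cal F}}

\title{Kadowaki-Woods Ratio of Fermi Liquids.\\
Sharp Bounds on the Coupling Constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Kadowaki-Woods ratio $A/\gamma^2$ was expressed by Okabe as a product of a coupling constant $\alpha$ and a Fermi-surface factor $F$, and its universality was ascribed to the condition $\alpha\sim1$. We derive bounds on $\alpha$ from the Pauli principle and the stability of the Fermi surface, for an $N$-fold degenerate band with an arbitrary momentum-independent scattering amplitude. The product form is then exact at low temperatures, with $F$ given by a variational formula. If no pair channel is attractive, the strong coupling regime obeys $2/[N(N-1)]\le\alpha\le1$, and both ends are attained for every even $N$. The lower end is the SU($N$) value of Kontani. The upper bound extends to amplitudes with any momentum dependence. If attraction is allowed, a cubic inequality among the Wilson ratios gives
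\[
\alpha\le 1+\Bigl(1+\frac1N\Bigr)\min\Bigl\{N-2,\ \frac{\sqrt{4N+9}-1}{2}\Bigr\}.
\]
This bound is attained for $N=2$ and $N=4$, where it equals $1$ and $7/2$. For $N=4^m$ it is attained to within $1/2+o(1)$, so that the largest coupling constant of a stable liquid grows as $\sqrt N$.
\end{abstract}

\noindent{\bf Keywords:} Fermi liquid theory, Kadowaki-Woods relation, orbital degeneracy, Pomeranchuk condition, Boltzmann equation

\section{Introduction}

In many heavy fermion compounds, the coefficients of the resistivity $\sigma^{-1}=AT^2$ and of the specific heat $C=\gamma T$ satisfy $A/\gamma^2\simeq1.0\times10^{-5}\,\mu\Omega\,{\rm cm}\,({\rm mol\,K/mJ})^2$ \cite{KW}. Building on the theory of Yamada and Yosida \cite{YY}, Okabe \cite{Okabe} obtained the formula
\begin{equation}
\frac{A}{\gamma^2}=\frac{9\hbar a_0}{8\pi e^2}\,\alpha F ,
\label{main}
\end{equation}
where $a_0$ is the lattice constant, $\alpha$ is a dimensionless square of the quasiparticle scattering amplitude, and $F$ depends on the Fermi surface. His derivation treats a spin doublet, neglects the momentum dependence of the amplitude, and assumes a single relaxation time. The observed ratio follows if $F\sim20$ and $\alpha\sim1$. The latter condition was put forward as a universal property of strong coupling Fermi liquids.

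Much of the later work concerns the effect of band structure and carrier density on the ratio \cite{Hussey,Okabe07,Jacko,Cavanagh}. The coupling constant has been evaluated for particular interactions. For a doublet, a momentum-independent amplitude has only one parameter, and the known relations of the local Fermi liquid \cite{YY,EB} give $\alpha\le1$. For $N$ degenerate states with an SU($N$) symmetric interaction, Kontani \cite{Kontani} found that the ratio is reduced by the factor $2/[N(N-1)]$. This is the basis of the grand Kadowaki-Woods relation \cite{Tsujii}. Corresponding Fermi liquid relations are known for an impurity with Hund's rule coupling \cite{Yoshimori,NCH}. In each of these cases, the strong coupling conditions fix the amplitude completely. A general amplitude, however, is a Hermitian matrix on $N(N-1)/2$ pair states, and suppression of the charge susceptibility fixes only its trace. To our knowledge, the range of $A/\gamma^2$ that it allows has not been determined.

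In this article we study that range without specifying the interaction. Let $A^s$ be the forward scattering amplitude in the charge channel, so that the strong coupling regime is $A^s\to1$. We obtain the following results.

(i) For a momentum-independent amplitude, eq.~(\ref{main}) holds without the relaxation time approximation. The factor $F$ is independent of the amplitude, and $\alpha$ is the mean square deviation from unity of the $N^2$ Wilson ratios of the liquid.

(ii) If in addition no pair channel is attractive, then
\begin{equation}
\frac{2(A^s)^2}{N(N-1)}\le\alpha\le(A^s)^2\le1 .
\label{window}
\end{equation}
For even $N$, every value in this interval is allowed. The upper bound has a sharp extension to an arbitrary momentum dependence, in which $A/\gamma^2$ is bounded in terms of the Landau function.

(iii) If attraction is allowed, the lower bound in eq.~(\ref{window}) remains valid, and the upper bound becomes
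\begin{equation}
\alpha\le\alpha_N\equiv1+\Bigl(1+\frac1N\Bigr)\min\Bigl\{N-2,\ \frac{\sqrt{4N+9}-1}{2}\Bigr\}.
\label{ceiling}
\end{equation}
It is attained for $N=2$ and $4$, and asymptotically for $N=4^m$.

The first result combines standard methods, and the second rests on the Schwarz inequality. The third requires a new inequality and is our main technical result.

Our assumptions are as follows. We consider a clean three-dimensional Fermi liquid whose band is $N$-fold degenerate ($N\ge2$). We call the label of the degenerate states the flavor. The degeneracy is protected by an internal symmetry group acting irreducibly on the flavors. This group is otherwise arbitrary and may be finite. The Fermi surface may have any smooth shape for which the phase space for binary collisions is finite. As in ref.~\cite{Okabe}, the scattering amplitude is regular on the Fermi surface, and transport is described by the linearized Boltzmann equation at leading order in $T$. We set $\hbar=k_{\rm B}=a_0=1$ in the derivations.

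In \S2 we express $A/\gamma^2$ as a functional of the transition probability. In \S3 we derive the restrictions on the amplitude, first for repulsive liquids and then in general. In \S4 we construct amplitudes that reach the bounds and evaluate the ratio for a spherical Fermi surface. The scope of the results is discussed in \S5, and \S6 concludes.

\section{Variational Formalism}

Let $\rho$ be the quasiparticle density of states per flavor, so that
\begin{equation}
\gamma=\frac{\pi^2}{3}N\rho .
\label{gamma}
\end{equation}
We denote by $A_{ab;cd}(p_1,p_2;p_3,p_4)$ the antisymmetrized scattering amplitude multiplied by $\rho$, where $a,b,c,d$ are flavors. For $N=2$ this normalization gives the forward amplitude $A_{\uparrow\downarrow;\uparrow\downarrow}=(A^s-A^a)/2$ in the notation of ref.~\cite{Okabe}. Hermiticity and the Pauli principle read
\begin{equation}
A_{ab;cd}(p_1,p_2;p_3,p_4)=A_{cd;ab}(p_3,p_4;p_1,p_2)^*
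=-A_{ba;cd}(p_2,p_1;p_3,p_4).
\label{pauli}
\end{equation}
We define the dimensionless transition probability
\begin{equation}
w=\frac{1}{N^2}\sum_{abcd}\bigl|A_{ab;cd}(p_1,p_2;p_3,p_4)\bigr|^2 .
\label{w}
\end{equation}

The electric field does not distinguish flavors. By Schur's lemma, the deviation from local equilibrium that it produces is proportional to the unit matrix. We write it as $(-\partial n/\partial\varepsilon)\varphi$, where $n$ is the Fermi function. For a field $E$ along $z$, the Boltzmann equation summed over flavors is
\begin{equation}
NeEv_{1z}\Bigl(-\frac{\partial n_1}{\partial\varepsilon_1}\Bigr)
=\frac{\pi N^2}{\rho^2T}\int_{p_2,p_3,p_4} w\,n_1n_2(1-n_3)(1-n_4)\,
\delta(\varepsilon_1+\varepsilon_2-\varepsilon_3-\varepsilon_4)\,\delta_U\,\Delta\varphi .
\label{boltz}
\end{equation}
Here $\int_p=\int d^3p/(2\pi)^3$, and
\[
\Delta\varphi=\varphi_1+\varphi_2-\varphi_3-\varphi_4,\qquad
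\delta_U=(2\pi)^3\sum_G\delta(p_1+p_2-p_3-p_4-G),
\]
with $G$ running over the reciprocal lattice. The factor $\pi$ is the golden rule factor $2\pi$, halved for identical final states.

Write the right-hand side of eq.~(\ref{boltz}) as $I\varphi$. By eq.~(\ref{pauli}), $I$ is a symmetric operator, and $\int_p\varphi I\varphi$ is the nonnegative integral obtained by replacing $\varphi_1\Delta\varphi$ with $(\Delta\varphi)^2/4$. Hence Kohler's variational principle \cite{Ziman} applies:
\begin{equation}
\sigma_{zz}^{-1}=\inf_\varphi\frac{\int_p\varphi I\varphi}{e^2j[\varphi]^2},\qquad
j[\varphi]=N\int_p\Bigl(-\frac{\partial n}{\partial\varepsilon}\Bigr)v_z\varphi .
\label{kohler}
\end{equation}

At leading order in $T$ we put $\xi=(\varepsilon-\mu)/T$ and replace $\int_p$ by $\rho T\int d\xi\,\langle\cdots\rangle$ \cite{AK}. The bracket is the normalized average over the Fermi surface with weight $dS/|v|$. The function $\varphi$ remains an arbitrary function of $\xi$ and of the position on the Fermi surface. It is convenient to define
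\begin{equation}
\la h\ra=\frac{3}{2\pi^2}\int d^4\xi\;\delta(\xi_1+\xi_2-\xi_3-\xi_4)\,
n_1n_2(1-n_3)(1-n_4)\,\langle\delta_Uh\rangle_{p_1p_2p_3p_4},
\end{equation}
where the prefactor normalizes the energy integral to unity. Then
\begin{equation}
\int_p\varphi I\varphi=\frac{\pi^3}{6}N^2\rho^2T^2\,\la w(\Delta\varphi)^2\ra .
\label{form}
\end{equation}
From eqs.~(\ref{gamma}), (\ref{kohler}) and (\ref{form}) we obtain
\begin{equation}
\frac{A}{\gamma^2}=\frac{9}{8\pi e^2}\,\cF[w],\qquad
\cF[w]=\frac43\inf_\varphi\frac{\la w(\Delta\varphi)^2\ra}{j[\varphi]^2}.
\label{functional}
\end{equation}
The functional $\cF$ is homogeneous of degree one. It is also monotonic: $w\le w'$ implies $\cF[w]\le\cF[w']$. These two properties allow us to bound the exact solution of eq.~(\ref{boltz}) without finding it.

For a momentum-independent amplitude, $w$ is a constant. Equation~(\ref{functional}) then reduces to eq.~(\ref{main}), with
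\begin{equation}
\alpha=\frac1{N^2}\sum_{abcd}|A_{ab;cd}|^2,\qquad F=\cF[1].
\label{alphaF}
\end{equation}
The factor $F$ is unchanged by a rescaling of $\varepsilon-\mu$, since $j[\varphi]$ is an integral of $\varphi$ over the projected area of the Fermi surface.

For $N=2$, $\alpha$ agrees with the definition of ref.~\cite{Okabe}. The trial function $\varphi=v_z$ gives $F\le\frac43F_{\rm O}$, where $F_{\rm O}$ is the factor computed there. The number $4/3$ is the thermal average of $(\pi^2+\xi^2)/\pi^2$, which ref.~\cite{Okabe} evaluates at $\xi=0$.

\section{Scattering Amplitude}

\subsection{Stability condition}

Regard the forward amplitude $A_{ab;cd}(p,p';p,p')$ as an operator $\hA(p,p')$ on ${\mathbb C}^N\otimes{\mathbb C}^N$. A deformation of the Fermi surface is a Hermitian $N\times N$ matrix $X(p)$. On these deformations, the forward amplitude defines a quadratic form $\cal A$, and the dimensionless Landau function defines a form $f$. They are related by $1-{\cal A}=(1+f)^{-1}$ \cite{PN}. The Pomeranchuk condition $1+f>0$ \cite{Pom} therefore requires
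\begin{equation}
\bigl\langle\Tr[\hA(p,p')\,X(p)\otimes X(p')]\bigr\rangle_{pp'}
\le\bigl\langle\Tr X(p)^2\bigr\rangle_p
\label{stable}
\end{equation}
for every $X(p)$. We call an amplitude stable if it satisfies eq.~(\ref{stable}). Equality is admitted as the limit of an infinitely repulsive Landau parameter. Multiplying the amplitude by a positive number less than one makes the inequality strict.

The amplitude in the charge channel is
\begin{equation}
A^s(p,p')=\frac1N\Tr\hA(p,p').
\end{equation}
Taking $X(p)$ to be a scalar $u(p)$ times the unit matrix, we have
\begin{equation}
\langle u(p)A^s(p,p')u(p')\rangle_{pp'}\le\langle u^2\rangle .
\label{charge}
\end{equation}
In particular, the charge susceptibility $\chi_c=N\rho\,(1-\langle A^s\rangle)$ is nonnegative.

\subsection{Repulsive amplitude}

We call the liquid repulsive if, for each total crystal momentum, the amplitude is a positive semidefinite kernel on the pair states $(p_1a,p_2b)$. Its $2\times2$ minors are then nonnegative, so that
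\[
|A_{ab;cd}(p_1,p_2;p_3,p_4)|^2\le
A_{ab;ab}(p_1,p_2;p_1,p_2)\,A_{cd;cd}(p_3,p_4;p_3,p_4).
\]
Similar inequalities are used to bound flavor-changing amplitudes in particle physics \cite{RR}. Summing over the flavors gives
\begin{equation}
w\le w^s\equiv A^s(p_1,p_2)\,A^s(p_3,p_4).
\end{equation}
This holds for Umklapp as well as normal processes. By the monotonicity of $\cF$,
\begin{equation}
\frac{A}{\gamma^2}\le\frac{9}{8\pi e^2}\,\cF[w^s]
\le\frac{9}{8\pi e^2}\Bigl(\max_{p,p'}A^s(p,p')\Bigr)^2F .
\label{rep}
\end{equation}
Thus the resistivity of a repulsive liquid is bounded by the forward amplitude in the charge channel, whatever the momentum dependence of the interaction.

For even $N$, the first inequality in eq.~(\ref{rep}) cannot be improved. Let $A^s(p,p')$ be any nonnegative symmetric function obeying eq.~(\ref{charge}), and let $J$ be a real antisymmetric orthogonal $N\times N$ matrix. Consider
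\begin{equation}
A_{ab;cd}(p_1,p_2;p_3,p_4)=\sqrt{A^s(p_1,p_2)A^s(p_3,p_4)}\;J_{ab}J_{cd}.
\label{Sp}
\end{equation}
This is the flavor structure of Sp($N$) pairing models \cite{SW}, with the repulsive sign. It satisfies eq.~(\ref{pauli}) and is positive semidefinite. Since $\sum_{ab}J_{ab}^2=N$, it has the prescribed $A^s$ and gives $w=w^s$.

To check stability, put $u(p)=[\Tr X(p)^2]^{1/2}$. The left-hand side of eq.~(\ref{stable}) is
\[
\bigl\langle A^s(p,p')\Tr[X(p)\,JX(p')^TJ^T]\bigr\rangle
\le\langle u(p)A^s(p,p')u(p')\rangle\le\langle u^2\rangle ,
\]
as required.

\subsection{Momentum-independent amplitude}

\subsubsection{Sum rules}

From here on the amplitude is a single Hermitian operator $\hA$ on ${\mathbb C}^N\otimes{\mathbb C}^N$, of either sign. If $P$ denotes the exchange of the two factors, we have
\begin{equation}
P\hA=\hA P=-\hA,\qquad \Tr\hA=NA^s,\qquad \Tr\hA^2=N^2\alpha .
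\label{basic}
\end{equation}
It suffices to impose eq.~(\ref{stable}) for constant $X$, because $\Tr\langle X\rangle^2\le\langle\Tr X^2\rangle$.

The operator $\hA$ acts on $N(N-1)/2$ antisymmetric pair states. The Schwarz inequality for its eigenvalues gives
\begin{equation}
\alpha\ge\frac{2(A^s)^2}{N(N-1)} .
\label{floor}
\end{equation}
Equality holds only for the SU($N$) symmetric amplitude
\begin{equation}
\hA=\frac{A^s}{N-1}(1-P).
\label{SU}
\end{equation}
If no eigenvalue is negative, then $\Tr\hA^2\le(\Tr\hA)^2$ and $0\le A^s\le1$. This proves eq.~(\ref{window}).

To treat both signs, we diagonalize in the particle-hole channel. The expression $\Tr[(P-\hA)X\otimes Y]$ is a real symmetric form on Hermitian matrices. Since $\Tr[P\,X\otimes X]=\Tr X^2$, stability states that this form is positive semidefinite. Hence there are $N^2$ Hermitian matrices $X_i$ such that
\begin{equation}
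P-\hA=\sum_iX_i\otimes X_i,\qquad \Tr X_iX_j=R_i\delta_{ij},\qquad R_i\ge0 .
\label{diag}
\end{equation}
The eigenvalue $R_i=1/(1+f_i)$ is the quasiparticle susceptibility in the channel $i$ divided by its value for free quasiparticles. We call it the Wilson ratio of that channel.

In an orthonormal basis $E_i$ of Hermitian matrices with $X_i=\sqrt{R_i}E_i$, we have $P=\sum_iE_i\otimes E_i$. Therefore $\hA=\sum_i(1-R_i)E_i\otimes E_i$, and
\begin{equation}
\alpha=\frac1{N^2}\sum_i(R_i-1)^2=1+\frac{S_2-2S_1}{N^2},\qquad S_k\equiv\sum_iR_i^k .
\label{alphaR}
\end{equation}

The Pauli principle, $\hA(1+P)=0$, now takes the form
\begin{equation}
\sum_i(X_i\otimes X_i)(1+P)=1+P .
\label{cross0}
\end{equation}
Multiply on the right by $1\otimes Y$, with $Y$ any complex matrix, and trace over the second factor. The partial trace of $(X\otimes X')P$ is $XX'$. We thus find the equivalent relation
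\begin{equation}
\cR(Y)+\cC(Y)=Y+(\Tr Y)\,1,
\label{cross}
\end{equation}
where
\begin{equation}
\cR(Y)=\sum_iX_i\Tr(X_iY),\qquad \cC(Y)=\sum_iX_iYX_i .
\end{equation}

Two consequences are immediate. Let $t_i=\Tr X_i$. Putting $Y=1$ in eq.~(\ref{cross}) and taking the trace, we get the forward scattering sum rule
\begin{equation}
S_1=N(N+1)-\sum_it_i^2\le N(N+1).
\label{sum1}
\end{equation}
Next, take the expectation value of eq.~(\ref{cross0}) in a state $\psi\otimes\psi$, with $\psi$ a unit vector. This gives $\sum_i\langle\psi|X_i|\psi\rangle^2=1$. All eigenvalues of each $X_i$ therefore lie in $[-1,1]$, and
\begin{equation}
R_i=\Tr X_i^2\le N .
\label{RN}
\end{equation}
For $N=2$ this is the stability of the local Fermi liquid against ferromagnetism and phase separation found in ref.~\cite{EB}.

Equations~(\ref{sum1}) and (\ref{RN}) yield
\begin{equation}
S_2-2S_1\le(N-2)S_1\le N(N+1)(N-2).
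\label{bound1}
\end{equation}
This is the first entry of the minimum in eq.~(\ref{ceiling}). By itself it would allow $\alpha$ to be of order $N$.

\subsubsection{Cubic inequality}

To improve eq.~(\ref{bound1}), consider the nonnegative quantity
\begin{equation}
\Theta=\sum_{ijl}\bigl|\Tr X_iX_jX_l\bigr|^2
=\sum_{ij}\Tr\bigl[X_jX_i\,\cR(X_iX_j)\bigr].
\end{equation}
We shall show that it depends only on the $R_i$ and $t_i$. Using eq.~(\ref{cross}) with $Y=X_iX_j$, we have
\begin{equation}
\Theta=\sum_{ij}\Tr X_jX_iX_iX_j+\sum_{ij}(\Tr X_iX_j)^2
-\sum_{ijl}\Tr X_jX_iX_lX_iX_jX_l .
\label{three}
\end{equation}

The second sum is $S_2$. The first is $\Tr[\cC(1)^2]$. Equation~(\ref{cross}) gives $\cC(1)=(N+1)1-\sum_it_iX_i$, so that
\begin{equation}
\Tr[\cC(1)^2]=N(N+1)^2-2(N+1)\sum_it_i^2+\sum_iR_it_i^2 .
\label{first}
\end{equation}

In the third sum, the summation over $i$ turns $X_iX_lX_i$ into $\cC(X_l)$. By cyclicity of the trace, the summation over $j$ produces a second factor $\cC(X_l)$. Equation~(\ref{cross}) gives $\cC(X_l)=(1-R_l)X_l+t_l1$. The third sum is thus
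\begin{equation}
\sum_l\Tr[\cC(X_l)^2]=S_1-2S_2+S_3+\sum_l(N+2-2R_l)t_l^2 .
\label{third}
\end{equation}

Substituting eqs.~(\ref{first}) and (\ref{third}) into eq.~(\ref{three}), and eliminating $S_1$ by eq.~(\ref{sum1}), we obtain the identity
\begin{equation}
\Theta=N^2(N+1)+3S_2-S_3-3\sum_i(N+1-R_i)t_i^2 .
\label{theta}
\end{equation}
As a check, $\hA=0$ has $R_i=1$ and $\sum_it_i^2=N$. The right-hand side is then $N^3$, in agreement with direct summation.

The last sum in eq.~(\ref{theta}) is nonnegative by eq.~(\ref{RN}). Since $\Theta\ge0$, every stable amplitude satisfies
\begin{equation}
\sum_iR_i^2(R_i-3)\le N^2(N+1).
\label{cubic}
\end{equation}

It remains to combine this with the sum rule. Let
\begin{equation}
r=\frac{3+\sqrt{4N+9}}{2},\qquad r^2-3r=N .
\end{equation}
From $\sum_iR_i(R_i-r)^2\ge0$ we have $S_3\ge2rS_2-r^2S_1$. Then eq.~(\ref{cubic}) gives
\begin{align}
(2r-3)(S_2-2S_1)&\le N^2(N+1)+(r^2-4r+6)S_1\nonumber\\
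&\le N(N+1)(N+r^2-4r+6)\nonumber\\
&=N(N+1)(2r-3)(r-2).
\label{bound2}
\end{align}
In the second line we used $r^2-4r+6>0$ and eq.~(\ref{sum1}). Equations~(\ref{alphaR}), (\ref{bound1}) and (\ref{bound2}) prove eq.~(\ref{ceiling}). The two entries of the minimum coincide at $N=4$, and the second is the smaller one for $N>4$.

\section{Range of the Kadowaki-Woods Ratio}

\subsection{Formula}

In the strong coupling regime $A^s=1$, our results for a momentum-independent amplitude are
\begin{equation}
\frac{2}{N(N-1)}\le\frac{8\pi e^2}{9\hbar a_0F}\,\frac{A}{\gamma^2}\le
\begin{cases}
1&\text{(repulsive liquids)},\\
\alpha_N&\text{(all stable liquids)}.
\end{cases}
\label{range}
\end{equation}
The two upper bounds also hold for every other allowed value of $A^s$.

The lower end is reached by eq.~(\ref{SU}). This amplitude is stable, since its Wilson ratios are $0$ in the charge channel and $N/(N-1)$ in the others. For even $N$, the repulsive upper end is reached by eq.~(\ref{Sp}) with $A^s=1$. A convex combination of these two amplitudes is again stable, repulsive and Sp($N$) symmetric, with $A^s=1$. By continuity, all intermediate values occur. Scaling the amplitude by $A^s$ gives the same statement for eq.~(\ref{window}).

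Hund's rule coupling provides an example inside the range. Let $N=2M$, with separate spin and orbital symmetry, and let the charge and the $M^2-1$ orbital channels have $R=0$. The three spin channels then have the known value $R=2(M+2)/3$ \cite{Yoshimori,NCH}. Equation~(\ref{sum1}) fixes $R=4/3$ in the remaining $3(M^2-1)$ channels, and eq.~(\ref{alphaR}) gives $\alpha=(2M+1)/(3M)$. The values are collected in Table~\ref{tab}.

\begin{table}[ht]
\centering
\begin{tabular}{lccccc}
\hline
$N$&2&4&6&8&16\\
\hline
Minimum, SU($N$)&1&1/6&1/15&1/28&1/120\\
Hund's rule limit&1&5/6&7/9&3/4&17/24\\
Maximum for repulsive liquids&1&1&1&1&1\\
General upper bound $\alpha_N$&1&7/2&3.77&4.04&5.01\\
\hline
\end{tabular}
\caption{The coupling constant $\alpha$ in the strong coupling regime.}
\label{tab}
\end{table}

\subsection{Doublets and quartets}

For $N=2$ there is one pair state, so that $\alpha=(A^s)^2$. The bound $\alpha_2=1$ is reached at $A^s=1$, where the spin Wilson ratio is $2$. The condition $\alpha\sim1$ of ref.~\cite{Okabe} thus corresponds to the largest ratio that a stable doublet with a momentum-independent amplitude can have.

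For $N=4$, let $\Gamma_1,\dots,\Gamma_5$ be mutually anticommuting Hermitian $4\times4$ matrices with unit squares. These are the quadrupole operators of a quartet, which underlie the SO(5) symmetry of spin-3/2 fermions \cite{WHZ}. Take $X_i=\Gamma_i$, that is,
\begin{equation}
\hA=P-\sum_{i=1}^5\Gamma_i\otimes\Gamma_i .
\label{SO5}
\end{equation}
The Pauli principle can be checked on the basis formed by $1$, $\Gamma_i$ and $\Gamma_i\Gamma_j$ ($i<j$). On these matrices $\cR$ has the eigenvalues $0$, $4$ and $0$, while $\cC$ has $5$, $-3$ and $1$. The sums are $5$, $1$ and $1$, as eq.~(\ref{cross}) requires. The amplitude is stable by construction and has $A^s=1$.

Five Wilson ratios equal $4$ and the other eleven vanish. Hence
\begin{equation}
\alpha=\frac{5\times9+11}{16}=\frac72=\alpha_4 .
\end{equation}
Convex combinations with eq.~(\ref{SU}) preserve the SO(5) symmetry and give all smaller values down to $1/6$. For a quartet in the strong coupling regime, the allowed range is therefore exactly
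\begin{equation}
\frac16\le\alpha\le\frac72 .
\end{equation}
On the same Fermi surface, stable liquids can differ in $A/\gamma^2$ by a factor of $21$.

\subsection{Large degeneracy}

We next show that the square root in eq.~(\ref{ceiling}), including its coefficient, is correct. Let $q=2^m$ and $N=q^2$. The $N^2$ tensor products of $2m$ Pauli or unit matrices can be labeled by vectors $x$ in a four-dimensional space over the field with $q$ elements. We denote them by $\sigma_x$, with $\sigma_0=1$. They satisfy
\[
\Tr\sigma_x\sigma_y=N\delta_{xy},\qquad
\sigma_x\sigma_y\sigma_x=s(x,y)\,\sigma_y,\qquad s(x,y)=\pm1 .
\]
In Appendix A we construct a set $D$ of $(q-1)(N+1)$ nonzero vectors such that
\begin{equation}
\sum_{x\in D}s(x,y)=(q-1)(1+N\delta_{y0})-N\,1_D(y),
\label{charsum}
\end{equation}
where $1_D$ is the indicator function of $D$. Define
\begin{equation}
\hA=P-\frac1{q-1}\sum_{x\in D}\sigma_x\otimes\sigma_x .
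\label{ovoid}
\end{equation}
This has the form of eq.~(\ref{diag}), and is therefore stable. Moreover,
\[
\cR(\sigma_y)=\frac{N}{q-1}1_D(y)\,\sigma_y,\qquad
\cC(\sigma_y)=\Bigl[1+N\delta_{y0}-\frac{N}{q-1}1_D(y)\Bigr]\sigma_y .
\]
Thus eq.~(\ref{cross}) holds on a basis, and the Pauli principle is satisfied. The amplitude is invariant under the Pauli group, which acts irreducibly. It has $A^s=1$, because $\cR(1)=0$.

All nonzero Wilson ratios equal $N/(q-1)$, and $S_1=N(N+1)$. Equation~(\ref{alphaR}) gives
\begin{equation}
\alpha=1+\Bigl(1+\frac1N\Bigr)\Bigl(\sqrt N-1+\frac1{\sqrt N-1}\Bigr).
\label{example}
\end{equation}
For $q=2$ we recover $\alpha=7/2$. For $N=16$ we find $\alpha=109/24\simeq4.54$, against the bound $5.01$. Comparing eqs.~(\ref{ceiling}) and (\ref{example}), the maximum over stable amplitudes satisfies
\begin{equation}
\sqrt N<\alpha_{\max}\le\sqrt N+\frac12+O(N^{-1/2})\qquad(N=4^m).
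\label{asym}
\end{equation}
In particular, stability and strong coupling do not imply any bound on $\alpha$ that is independent of $N$.

\subsection{Spherical Fermi surface}

To obtain a number, we bound $F$ for a sphere of radius $k_{\rm F}$ inside the Brillouin zone of a cubic crystal. With the trial function $\varphi=p_z$, we have $\Delta\varphi=G_z$, and $j[\varphi]$ equals the number $n_e$ of electrons per cell.

The sum of two momenta distributed uniformly on the sphere has the density $1/(8\pi k_{\rm F}^2K)$ at $K<2k_{\rm F}$. Convolving this density with itself gives $(4k_{\rm F}-G)^2/(64\pi k_{\rm F}^4G)$ for $2k_{\rm F}\le G\le4k_{\rm F}$. After replacing $G_z^2$ by $G^2/3$, eq.~(\ref{functional}) yields
\begin{equation}
F\le\frac{\pi^2}{18\,k_{\rm F}n_e^2}\sum_{0<G<4k_{\rm F}}
\frac{G}{k_{\rm F}}\Bigl(4-\frac{G}{k_{\rm F}}\Bigr)^2 .
\end{equation}

Take $N=2$ on the simple cubic lattice and let $k_{\rm F}\to\pi$, so that $n_e\to\pi/3$. The shells $G/k_{\rm F}=2$, $2\sqrt2$ and $2\sqrt3$ contain $6$, $12$ and $8$ vectors. Hence
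\[
F\le\frac{576\sqrt2+448\sqrt3-1488}{2\pi}\simeq16.3 .
\]
For $a_0=4$\,\AA, the prefactor in eq.~(\ref{main}) is $8.5\times10^{-7}\,\mu\Omega\,{\rm cm}\,({\rm mol\,K/mJ})^2$ \cite{Okabe}. Every stable momentum-independent amplitude on this Fermi surface therefore satisfies
\begin{equation}
A/\gamma^2\le1.4\times10^{-5}\,\mu\Omega\,{\rm cm}\,({\rm mol\,K/mJ})^2 .
\end{equation}
The empirical ratio is close to this upper bound.

\section{Discussion}

The degeneracy alone does not determine the ratio. For a repulsive momentum-independent amplitude we may write
\[
\alpha=\frac{(A^s)^2}{N_{\rm eff}},\qquad
N_{\rm eff}=\frac{(\Tr\hA)^2}{\Tr\hA^2},
\]
where $N_{\rm eff}$ counts the pair channels that share the repulsion. The charge susceptibility fixes only the sum of the eigenvalues of $\hA$. The factor $2/[N(N-1)]$ of refs.~\cite{Kontani,Tsujii} results when all pair channels share this sum equally, and it is the smallest possible value. The value $\alpha=1$ results when one channel carries all of it, which is allowed for any even $N$. A large ratio is therefore not by itself evidence for a small degeneracy.

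The bounds also give information when $F$ is known from the band structure. Suppose that the measured ratio requires $\alpha>1$. Then either the amplitude depends on momentum, or two things must hold. First, $\hA$ has a negative eigenvalue, that is, an attractive $s$-wave pair channel. Second, some Wilson ratio exceeds $2$, by eq.~(\ref{alphaR}). A ratio requiring $\alpha>\alpha_N$ excludes a momentum-independent amplitude altogether.

Several limitations should be noted.

(i) The Pomeranchuk conditions involve only forward scattering, so some further assumption is needed to control Umklapp processes. We have used either repulsion or momentum independence. Equation~(\ref{ceiling}) is not claimed for an amplitude that peaks at a finite wave vector, as it does near an antiferromagnetic instability. For an amplitude with an attractive pair channel, our results refer to the normal state.

(ii) We have assumed that the whole band is $N$-fold degenerate, as in the SU($N$) periodic Anderson model of ref.~\cite{Kontani}. For $N>2$ this is an idealization of $f$-electron compounds. We have not treated degenerate $f$ levels hybridized with a single conduction band, which is the other model of that reference.

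(iii) The bounds are sharp within Landau theory. The amplitudes (\ref{Sp}), (\ref{SO5}) and (\ref{ovoid}) meet the conditions stated for them, but we have not derived them from a microscopic Hamiltonian.

(iv) We do not know the exact maximum over all stable amplitudes for $N=6$ or $8$. For these cases $\alpha_N$ is only an upper bound.

(v) No universality is claimed for $F$, which varies between materials \cite{Hussey,Okabe07,Jacko,Cavanagh}.

\section{Conclusion}

We have replaced the estimate $\alpha\sim1$ in the formula for the Kadowaki-Woods ratio by bounds valid for any degeneracy. For a momentum-independent amplitude, the ratio factorizes exactly, and $\alpha$ is given by the Wilson ratios through eq.~(\ref{alphaR}). Repulsive liquids in the strong coupling regime fill the interval between Kontani's value and $\alpha=1$ for every even $N$. With momentum dependence, their ratio obeys the sharp bound (\ref{rep}) in terms of the forward amplitude.

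When attraction is allowed, the Pauli principle and stability lead to the cubic inequality (\ref{cubic}) and hence to the bound (\ref{ceiling}). This fixes the strong coupling range for a quartet as $1/6\le\alpha\le7/2$. It also gives the maximum $\sqrt N+O(1)$ for $N=4^m$. The same bounds carry over to the thermal conductivity and the viscosity (Appendix B).

\appendix

\section{Character Sum}

The set $D$ is the cone over an elliptic quadric, a classical two-weight set \cite{CK}. It defines a strongly regular graph of negative Latin square type \cite{Mesner}. For amplitudes like eq.~(\ref{ovoid}), $\Theta\ge0$ reduces to the familiar condition that such a graph has a nonnegative number of triangles. This observation suggested the cubic inequality. We derive eq.~(\ref{charsum}) here for completeness.

Let ${\mathbb F}_q$ be the field with $q=2^m$ elements, and put $\chi(c)=(-1)^{{\rm tr}\,c}$, where tr is the trace onto ${\mathbb F}_2$. Choose $\delta$ such that $z^2+z+\delta$ has no root in ${\mathbb F}_q$. On ${\mathbb F}_q^4$ define
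\[
Q(x)=x_1x_2+x_3^2+x_3x_4+\delta x_4^2,\qquad
D=\{x\ne0:\ Q(x)=0\},
\]
and
\[
\omega(x,y)=Q(x+y)+Q(x)+Q(y)=x_1y_2+x_2y_1+x_3y_4+x_4y_3 .
\]
The form ${\rm tr}\,\omega$ is alternating and nondegenerate on a space of dimension $4m$ over ${\mathbb F}_2$. A symplectic basis therefore identifies the vectors $x$ with products of $2m$ Pauli or unit matrices, in such a way that $s(x,y)=\chi(\omega(x,y))$.

For $t\ne0$, the sum of $\chi(tx_1x_2)$ over $x_1$ and $x_2$ is $q$. The remaining part of $Q$ is the norm from ${\mathbb F}_{q^2}$, which vanishes once and takes each nonzero value $q+1$ times. Its character sum is $1-(q+1)=-q$. Thus $\sum_x\chi(tQ(x))=-q^2$.

In characteristic two we have $tQ(x)+\omega(x,y)=tQ(x+y/t)+Q(y)/t$. It follows that
\[
\sum_x\chi\bigl(tQ(x)+\omega(x,y)\bigr)=-q^2\chi\bigl(Q(y)/t\bigr)\qquad(t\ne0).
\]
For $t=0$ the sum is $q^4\delta_{y0}$. Averaging over all $t$ restricts $x$ to $Q(x)=0$, and gives
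\[
\sum_{Q(x)=0}s(x,y)=q^3\delta_{y0}-q\bigl(q\,\delta_{Q(y),0}-1\bigr).
\]
We subtract the term $x=0$ and use $\delta_{Q(y),0}=\delta_{y0}+1_D(y)$. The result is eq.~(\ref{charsum}). Its value at $y=0$ shows that $D$ has $(q-1)(N+1)$ elements.

\section{Transport Coefficients}

The argument of \S2 applies to any driving term that does not depend on the flavor. For such a term $h$, put
\[
j_h[\varphi]=N\rho\int d\xi\,n(1-n)\langle h\varphi\rangle,\qquad
\cF_h[w]=\frac43\inf_\varphi\frac{\la w(\Delta\varphi)^2\ra}{j_h[\varphi]^2}.
\]
The thermal conductivity $K$ corresponds to $h=\xi v_z$. Its thermoelectric correction vanishes at leading order, because eq.~(\ref{form}) is invariant under $\xi\to-\xi$. The shear viscosity $\eta$ of a liquid with conserved momentum corresponds to $h=p_xv_y$. We obtain
\begin{equation}
\frac1{KT\gamma^2}=\frac{9}{8\pi}\cF_{\xi v_z}[w],\qquad
\frac1{\eta T^2\gamma^2}=\frac{9}{8\pi}\cF_{p_xv_y}[w].
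\end{equation}
Each $\cF_h$ is homogeneous and monotonic in $w$. Therefore eqs.~(\ref{rep}) and (\ref{range}) hold for these quantities with $\cF$ replaced by $\cF_h$, and they are attained by the same amplitudes. The upper bounds on $\alpha$ become lower bounds on $KT\gamma^2$ and $\eta T^2\gamma^2$.

\end{document}
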